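# Long Range Order in Deformed QCD for Any Number of Colours. Domain Wall Tensions and the Critical Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domain walls made of the $\eta'$ and the dual photons have been proposed as the carriers of long range order and charge separation in deformed QCD. We analyse the classical walls of this model for every $SU(N)$. We prove that a stable wall with $\eta'$ jump $2\pi$ exists. We determine the least tension $T_k$ for a jump $2\pi k$, with an error in $T_k/k$ that is bounded uniformly in $N$, $k$ and the $\eta'$ mass. At large $N$, elementary walls bind in groups of order $\sqrt N$ or more. In a magnetic field and at finite chemical potential, walls fill the ground state above a sharp threshold. At large $N$ this threshold is half of the single-wall estimate.

## I. Introduction and motivation

Anomalous charge separation in heavy ion collisions requires an induced $\theta$ angle that stays coherent far beyond the hadronic scale [1]. Zhitnitsky [2] proposed a weakly coupled realization in deformed QCD [3], where this angle is the $\eta'$ component of a domain wall. He described the wall for $N=2$ and a light $\eta'$, using a mapping to the axion wall of Ref. [4], and computed the charge it acquires in a magnetic field. The classification of walls was left open, and the tension of the $\eta'$ wall was not computed. The walls were also only metastable, so they did not order the ground state.

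Here we treat all $N$. Let $m_\sigma$ be the mass scale of the dual photons and let $\lambda=m_\sigma/2m_{\eta'}$. Our main result is that for $m_{\eta'}\le m_\sigma$, in the units (3) below,

$$
\frac{T_k}{k}=\tau+\pi\ln\max\Big\{\frac Nk,\ \min(\lambda,N)\Big\}+O(1),\qquad \tau=8N\lambda\Big(1-\cos\frac{\pi}{2N}\Big). \tag{1}
$$

Throughout, $C$ and $O(1)$ denote quantities bounded by absolute constants. Equation (1) holds for the full nonlinear problem, with no ansatz for the profile.

Parts of this picture are known. Anber and Poppitz [5] showed that axion walls in this setting have a core in which the dual photons rearrange. The monopole label acts as an extra lattice dimension [6]. Using electrostatics in that dimension, Bilisco, D'Agnolo, Platschorre and Sesma [7] recently found a large-$N$ tension $\pi N\ln N\,\Lambda^3$ for the single $\theta$ wall of the pure gauge theory. That is the logarithm in (1) at $k=1$, and it is the closest earlier result. To our knowledge, the dependence on $k$ and $\lambda$, the error bound and the resulting binding are new.

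Stacks of walls stabilized by the anomaly are known as chiral soliton lattices [8,9]. The $\eta'$ lattice of Ref. [10] was built with a single cosine potential, because the multi-branch potential has cusps. A two-field model that contains our $N=2$ case was studied numerically in Ref. [11]. The wall cores resemble Josephson vortices in layered superconductors, whose lower critical field is also logarithmic [12].

Section II sets up the model. In Section III we prove the existence of the elementary wall and the law (1). In Section IV we relate the electric and topological charges and find the field above which long range order sets in. Section V states the limits of these results.

## II. Deformed QCD

### A. The model

Center-stabilized $SU(N)$ gauge theory on a small circle of length $L$ is a dilute gas of $N$ types of monopoles with fugacity $\zeta$ [3]. Writing $\eta$ for the $\eta'$ field, the action of Ref. [2] is

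$$
S=\int d^3x\Big\{\frac1{2L}\Big(\frac g{2\pi}\Big)^2\Big[(\nabla\boldsymbol\sigma)^2+\frac c2(\nabla\eta)^2\Big]-\zeta\sum_{a\in\mathbb Z_N}\cos\Big(\sigma_a-\sigma_{a+1}+\frac{\theta-\eta}N\Big)\Big\}. \tag{2}
$$

The constant $c$ is taken to be of order one in Ref. [2]. We keep it arbitrary, so that (2) also describes an axion [5]. We take (2) as the definition of the model and, like Ref. [2], work at the classical level. A shift of $\eta$ sets $\theta=0$.

### B. Infrared description

Let $m_\sigma^2=L\zeta(4\pi/g)^2$. We measure lengths in units of $2/m_\sigma$ and tensions in units of $\mathcal T_0$, where

$$
\mathcal T_0=\frac g{2\pi}\sqrt{\frac{\zeta}{L^3}},\qquad \lambda=\frac{m_\sigma}{2m_{\eta'}}=\sqrt{\frac{cN}2}. \tag{3}
$$

Define the monopole phases $\phi_a=\eta/N-\sigma_a+\sigma_{a+1}$, so that $\sum_a\phi_a=\eta$. Let $\Delta$ be the Laplacian of the cycle $\mathbb Z_N$. Its eigenvalues are $\Delta_p=4\sin^2(p/2)$, with $p\in(2\pi/N)\mathbb Z$. Let $\Pi$ be the projector on constant vectors, and put $K=\Delta+\lambda^{-2}\Pi$. A planar configuration has tension

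$$
E=\int dz\Big[\tfrac12|\dot{\boldsymbol\sigma}|^2+\frac{\lambda^2}{2N}\dot\eta^2+V\Big]=\int dz\Big[\tfrac12\dot\phi\cdot K^{-1}\dot\phi+V\Big],\qquad V=\sum_a(1-\cos\phi_a). \tag{4}
$$

A dot means $\partial_z$, and the decoupled field $\sum_a\sigma_a$ is held constant. The field equations are

$$
\ddot\sigma_a=\sin\phi_{a-1}-\sin\phi_a,\qquad \lambda^2\ddot\eta=\sum_a\sin\phi_a. \tag{5}
$$

We write $\langle u,v\rangle=\sum_a\int u_av_a\,dz$. For a positive circulant matrix $K_0$ and $t>0$, the Cauchy–Schwarz inequality in each Fourier mode gives

$$
\big\langle u+\dot v,\,(K_0-t^2\partial_z^2)^{-1}(u+\dot v)\big\rangle\le\langle u,K_0^{-1}u\rangle+t^{-2}\langle v,v\rangle . \tag{6}
$$

### C. Domain walls

The vacua are $\phi=2\pi n$ with $n\in\mathbb Z^N$. Let $T(n)$ be the infimum of $E$ over paths from $0$ to $2\pi n$. Let $T_k=T_{-k}$ be the infimum of $T(n)$ subject to $\sum_an_a=k$.

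A path that attains $T_k$ will be called a *minimal $k$-wall*. Transverse gradients only add energy, so such a wall is stable against all deformations that preserve the jump of $\eta$.

Two Bogomolny bounds will be used. The first is

$$
E\ge\|K\|^{-1/2}\sum_a\int 2\big|\sin\tfrac{\phi_a}2\big|\,|\dot\phi_a|\,dz,\qquad T(n)\ge 8\|K\|^{-1/2}\sum_a|n_a|. \tag{7}
$$

For the second, let $\bar\eta=\operatorname{dist}(\eta,2\pi\mathbb Z)$. Then
$$V\ge U(\eta):=N\big(1-\cos(\bar\eta/N)\big).$$
To see this, reduce the phases to $[-\pi,\pi]$. Their moduli add up to at least $\bar\eta$, and shrinking them until the sum equals $\bar\eta\le\pi$ lowers $V$. Averaging any two of them then does not raise $V$, because $\cos x+\cos y=2\cos\frac{x+y}2\cos\frac{x-y}2$. Hence

$$
E\ge\int dz\Big[\frac{\lambda^2}{2N}\dot\eta^2+U\Big]\ge|k|\,\tau . \tag{8}
$$

Note that $U\le\pi^2/2N$ and $\tau\le\pi^2\lambda/N$.

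**Lemma 1.** For $k\ne0$ there are minimal walls with charges $k_j\neq0$ such that $\sum k_j=k$ and $\sum T_{k_j}=T_k$.

*Proof.* The argument is standard for periodic potentials [13]. Concatenating paths shows that $T(n)$ is subadditive. By (7), some $n$ attains $T_k$. Split it repeatedly into vectors whose tensions add up exactly. By (7) this process stops, and each final vector $n$ obeys $T(n)<T(n')+T(n-n')$ for all $n'\ne0,n$.

A minimizing sequence for such an $n$ is bounded by (7). By the strict inequality, it stays away from all vacua other than $0$ and $2\pi n$. Translate its members so that $|\phi(0)|=1$ and take a locally uniform limit. The limit has energy at most $T(n)$, and it tends to $0$ or $2\pi n$ at each end.

The two ends differ. Otherwise the sequence would contain almost closed loops with energy bounded below, and removing them would lower the infimum. So $T(n)$ is attained. Each piece must be minimal for its own charge, since otherwise $T_k$ could be lowered. ∎

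**Lemma 2.** If $\lambda\ge\frac12$, every minimal wall has $|\dot\phi_a|<17$.

*Proof.* The first integral of (5) vanishes on a wall. Thus $\lambda^2\dot\eta^2/2N\le V\le2N$, which gives $|\dot\eta|/N\le4$.

On any unit interval, replace $\sigma_a$ by a linear function of slope at most $\pi$ with the same endpoints modulo $2\pi$. Beyond the interval, shift $\sigma_a$ by the corresponding multiple of $2\pi$. This preserves $k$. The terms of $V$ that contain $\sigma_a$ lie between $0$ and $4$, so minimality gives $\int\dot\sigma_a^2\,dz\le\pi^2+8$ on the interval. Since $|\ddot\sigma_a|\le2$, we have $|\dot\sigma_a|<6.3$ everywhere. ∎

## III. Domain walls in the presence of the matter field

### A. The elementary wall

Lemma 1 does not guarantee a wall with $k=1$, since such a configuration might split, for example as $1=3-2$. We first exclude this.

**Theorem 1.** For every $N\ge2$ and every $c\ge2/\pi^3\approx0.065$, a minimal $1$-wall exists. Its cyclic permutations give $N$ distinct degenerate walls.

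*Proof. Upper bound.* Take $\phi=\pi e^{z\sqrt K}n$ for $z\le0$, and $\phi(z)=2\pi n-\phi(-z)$ for $z>0$. This is the harmonic profile used for confining strings in Ref. [14]. Since $1-\cos x\le x^2/2$,

$$
T(n)\le\pi^2\,n\cdot K^{-1/2}n . \tag{9}
$$

By convexity,
$$\frac1N\sum_{j=1}^{N-1}\csc\frac{\pi j}N\le\int_{1/2N}^{1-1/2N}\csc(\pi x)\,dx\le\frac2\pi\ln\frac{4N}\pi.$$
Taking for $n$ the unit vector $\mathbf e_0$ therefore gives

$$
T_1\le\frac{\pi^2\lambda}N+\pi\ln\frac{4N}\pi . \tag{10}
$$

*Lower bound.* We claim that, for all $N$, $\lambda$ and $k$,

$$
T_k\ge2\pi\gamma|k|,\qquad\gamma=\big[(\Delta+\lambda^{-2})^{-1/2}\big]_{00}. \tag{11}
$$

It suffices to consider generic piecewise linear paths. Write $\phi_a=\psi_a+2\pi\nu_a$, with $|\psi_a|\le\pi$ and $\nu_a$ an integer. Then $\rho=\dot\nu$ is a system of integer point charges, of total charge $k$, on a finite set $X\subset\mathbb R\times\mathbb Z_N$.

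Use $1-\cos\psi\ge2\psi^2/\pi^2$ and $K\le\Delta+\lambda^{-2}$, and apply (6) to $2\pi\rho=\dot\phi-\dot\psi$. This gives

$$
E\ge2\pi^2\langle\rho,G\rho\rangle,\qquad G=\Big(\Delta+\lambda^{-2}-\frac{\pi^2}4\partial_z^2\Big)^{-1},\qquad G(x,x)=\frac\gamma\pi .
$$

The inverse of the finite matrix $G|_X$ is the quadratic form obtained by minimizing $\langle u,G^{-1}u\rangle$ at given values of $u$ on $X$. Truncating $u$ to $[0,1]$ does not increase $\langle u,G^{-1}u\rangle$. Hence this inverse has nonpositive off-diagonal entries and nonnegative row sums. It is therefore the Laplacian of a finite grounded resistor network.

For such a network, $G(x,y)$ is a positive constant times the probability that $x$ and $y$ both lie in the ungrounded tree of a random two-component spanning forest ([15], Theorem 3). Thus
$$G(x,y)=\sum_{Y\subset X}w_Y\,1_Y(x)1_Y(y),\qquad w_Y\ge0.$$
Each $\rho(Y)$ is an integer, so, as in the proof of hypermetric inequalities [16],

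$$
\langle\rho,G\rho\rangle=\sum_Yw_Y\rho(Y)^2\ge\Big|\sum_Yw_Y\rho(Y)\Big|=\frac{\gamma|k|}\pi .
$$

This proves (11).

*Comparison.* The zero mode alone gives $\gamma\ge\lambda/N$. Also, $\gamma$ is an integral of resolvents, and each resolvent on the cycle is a sum of positive images of the resolvent on the infinite chain. Hence

$$
\gamma\ge\frac1\pi\int_0^\pi\frac{dp}{\sqrt{\lambda^{-2}+p^2}}\ge\frac1\pi\ln(2\pi\lambda).
$$

Suppose that no minimal $1$-wall exists, and hence no minimal $(-1)$-wall. Lemma 1 then writes $1$ as a sum of integers with $|k_j|\ge2$, which forces $\sum|k_j|\ge5$. The hypothesis on $c$ says that $(2\pi\lambda)^2\ge4N/\pi$. Therefore

$$
T_1\ge10\pi\gamma=\pi^2\gamma+(10-\pi)\pi\gamma\ge\frac{\pi^2\lambda}N+\frac{10-\pi}2\ln\frac{4N}\pi .
$$

This contradicts (10), since $10-\pi>2\pi$. Finally, an integer vector with sum $1$ has no period smaller than $N$, so its cyclic permutations are distinct. ∎

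### B. The tension of $k$ walls

**Theorem 2.** Equation (1) holds for all $N\ge2$, $k\ge1$ and $\lambda\ge\frac12$.

We start with the upper bound. For $k\le N$, let $n$ have unit entries at the sites $\lfloor jN/k\rfloor$, $0\le j<k$. These are separated by at least $d=\lfloor N/k\rfloor$. The zero mode contributes $k^2\lambda/N$ to $n\cdot K^{-1/2}n$. For $n_\perp=(1-\Pi)n$ we use

$$
\Delta^{-1/2}=\frac2\pi\int_0^\infty\frac{dt}{\Delta+t^2},\qquad t=2\sinh\frac u2 .
$$

The partial sums of $n_\perp$ lie in $[0,1)$, so $n_\perp\cdot\Delta^{-1}n_\perp\le N$. The range $u\le1/d$ therefore contributes $O(k)$.

On the infinite chain the resolvent is $e^{-u|a|}/2\sinh u$. The range $u\geq1/d$ therefore contributes at most

$$
\frac{2k}\pi\int_{1/d}^\infty\frac{\coth(ud/2)}{4\sinh(u/2)}\,du=\frac k\pi\ln d+O(k).
$$

By (9),

$$
T_k\le\frac{\pi^2k^2\lambda}N+\pi k\ln\frac Nk+Ck\qquad(k\le N). \tag{12}
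$$

Suppose $\lambda\le N$, so that $\tau=O(1)$, and put $k_0=\lfloor N/\max(\lambda,1)\rfloor$. For $k\le k_0$, (12) is the required bound. For $k=jk_0+r>k_0$ with $0\le r<k_0$, use $T_k\le jT_{k_0}+T_r$. Since $r\ln(k_0/r)\le k_0$ and $N/k_0\le4\lambda$, we get $T_k\le k(\pi\ln\lambda+C)$.

For $\lambda\ge N$ we use a different path. On $z\le-N$, keep $\boldsymbol\sigma=0$ and raise $\eta$ from $0$ to $\pi$ so as to saturate (8). This costs $\tau/2$. On $-N\le z\le0$, set

$$
\phi=\pi\Pi\mathbf e_0+\pi\,\frac{\sinh\big((N+z)\sqrt\Delta\big)}{\sinh(N\sqrt\Delta)}\,(1-\Pi)\mathbf e_0 ,
$$

and continue by $\phi(z)=2\pi\mathbf e_0-\phi(-z)$. Using $V\le|\phi|^2/2$ in the middle region,

$$
T_1\le\tau+\pi^2+\frac{\pi^2}N\sum_{p\ne0}\frac{\coth(N\sqrt{\Delta_p})}{\sqrt{\Delta_p}}\le\tau+\pi\ln N+C. \tag{13}
$$

The last step uses $N\sqrt{\Delta_p}\ge4|j|$ for $p=2\pi j/N$, $|j|\le N/2$. Together with $T_k\le kT_1$, this completes the upper bound.

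### C. The lower bound

The bound (11) loses a factor $2/\pi$ in the logarithm. Sharp vortex bounds are usually obtained by growing balls [17]. We instead average over all discs, adapting the decomposition of Fefferman and de la Llave [18]. This handles any number of vortices at once.

**Vortices.** By Lemmas 1 and 2, we may restrict to paths with $|\dot\phi_a|\le17$ that sit at vacua for large $|z|$. For $A\subset\mathbb R$, split the potential as

$$
\int_AV\,dz=\frac12\int_A|\sin\phi|^2dz+P_A,\qquad P_A=\frac12\sum_a\int_A(1-\cos\phi_a)^2dz. \tag{14}
$$

We now define the integers $\nu_a(z)$ with a delay. Start from $\nu_a=0$. Whenever $|\phi_a-2\pi\nu_a|$ reaches $3\pi/2$, change $\nu_a$ by one unit so that this quantity drops to $\pi/2$. Call each such event a vortex, and let $z_1,\dots,z_M$ be their positions. The measure $\rho=\dot\nu$ has total charge $k$.

Put $R_a=(\phi_a-\sin\phi_a)/2\pi-\nu_a$, so that

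$$
W:=\partial_z(\phi-\sin\phi)=2\pi(\rho+\dot R).
$$

If $A$ contains the unit neighbourhood of every $z_j$, then

$$
M\le11P_A,\qquad\sum_a\int_A|R_a|^{4/3}dz\le CP_A . \tag{15}
$$

For the first bound, each vortex is preceded by an interval of length $\pi/17$ on which $1-\cos\phi_a\ge1$, and for fixed $a$ these intervals are disjoint. The second follows from $|x-\sin x|^{4/3}\le C(1-\cos x)^2$ for $|x|\le3\pi/2$.

**Discs.** Continue a function $f_a(z)$ periodically to all $a\in\mathbb Z$. For $x$ in the cylinder $\mathbb R\times[0,N)$, let $f_r(x)$ be the sum of the integrals of $f_a$ over the chords of the disc with centre $x$ and radius $r$. In particular, $\rho_r(x)$ is an integer.

**Lemma 3.** There is an absolute constant $\kappa>0$ with the following property. For every sufficiently large absolute constant $r_0$, all $s\ge r_0$, and all $f=u+\dot v$ with $u,v\in L^2$,

$$
\int_{r_0}^s\frac{dr}{r^3}\int d^2x\,f_r^2\le2\pi^2\big\langle f,(\Delta+\kappa^2s^{-2}-\partial_z^2)^{-1}f\big\rangle . \tag{16}
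$$

*Proof.* The Fourier transform of a disc is $2\pi rJ_1(r\xi)/\xi$. In terms of Bessel functions, let $F=J_0^2+J_1^2$, which obeys $F'(t)=-2J_1(t)^2/t$. By Parseval's identity, the left side of (16) is the quadratic form with symbol

$$
2\pi^2\sum_{l\in\mathbb Z}\frac{F(r_0\xi_l)-F(s\xi_l)}{\xi_l^2},\qquad\xi_l^2=\omega^2+(p+2\pi l)^2,\quad|p|\le\pi .
$$

The function $F$ is decreasing. It behaves as $1-t^2/4$ near zero and as $2/\pi t$ at infinity. So for some constant $b\ge1$,

$$
\frac1{1+b^2t^2}\le F(t)\le\frac bt,\qquad1-F(t)\ge\frac{t^2}{b(1+t^2)} .
$$

Write $\xi=\xi_0$ and $\beta=1/(bs)\le1$. Since $F(s\xi)\ge\beta^2/(\xi^2+\beta^2)$, the $l=0$ term of the sum is at most $F(\xi)/(\xi^2+\beta^2)$. The other terms add up to at most $C/[r_0(1+\xi^2)]$. Moreover,

$$
\frac1{\xi^2+\beta^2/2}-\frac{F(\xi)}{\xi^2+\beta^2}\ge\frac{1-F(\xi)}{\xi^2+\beta^2}+\frac{\beta^2}{2(\xi^2+\beta^2)^2}\ge\frac1{8b(1+\xi^2)} .
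$$

In the last step we keep the first term if $\xi\ge\beta$ and the second if $\xi\le\beta$. For large $r_0$ the whole sum is therefore at most $1/(\xi^2+\beta^2/2)$. Since $p^2\ge\Delta_p$, (16) follows with $\kappa^2=1/2b^2$. ∎

**Integrality.** For an integer $j\neq0$, a real $\varepsilon$ and $r\ge1$,

$$
(j+\varepsilon)^2\ge2|j+\varepsilon|-1\ge|j|-2|\varepsilon|\ge(1-r^{-1/2})|j|-3r^{1/6}|\varepsilon|^{4/3}.
$$

The last step follows by treating $2|\varepsilon|\le r^{-1/2}$ and $2|\varepsilon|>r^{-1/2}$ separately.

Let $\tilde R$ be any function with $\sum_a\int|\tilde R_a|^{4/3}dz\le CP_A$, and let $\varepsilon_r=(\partial_z\tilde R)_r$. This is a signed sum of at most $6r$ values of $\tilde R$ at the ends of chords. Hölder's inequality gives
$$\int d^2x\,|\varepsilon_r|^{4/3}\le Cr^{4/3}P_A.$$
Also, $\int d^2x\,|\rho_r|\ge\int d^2x\,\rho_r=\pi r^2k$.

Integrate the pointwise inequality with weight $dr/r^3$. The error term is at most $Cr_0^{-1/2}P_A$. We fix $r_0$, once and for all, large enough that

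$$
\int_{r_0}^s\frac{dr}{r^3}\int_{\rho_r\ne0}d^2x\,(\rho_r+\varepsilon_r)^2\ge\pi k\Big(\ln\frac s{r_0}-2\Big)-\frac12P_A . \tag{17}
$$

We apply (16) and (17) in two ways.

**First application: near the vortices.** Let
$$\delta=\min\big(\kappa,1/44\pi^2\big),\qquad s=\delta\min(\lambda,N),\qquad\lambda_0=s/\kappa.$$
Then $\lambda_0\le\min(\lambda,N)$. Assume for now that $s\ge r_0$.

Let $A$ be the union of the intervals $[z_j-2s,z_j+2s]$, and take $f=1_A\dot\phi-\partial_z(1_A\sin\phi)$. A disc with $\rho_r\ne0$ contains a vortex, so it lies over $A$. On such a disc, $f_r=2\pi(\rho_r+\varepsilon_r)$ with $\tilde R=1_AR$.

Combine (17), (16) and (6) with $K_0=\Delta+\lambda_0^{-2}\Pi\le\Delta+\kappa^2s^{-2}$, and then use (14). This yields

$$
\int_Adz\Big[\tfrac12|\dot{\boldsymbol\sigma}|^2+\frac{\lambda_0^2}{2N}\dot\eta^2+V\Big]\ge\pi k\Big(\ln\frac s{r_0}-2\Big)+\frac12P_A .
$$

Since $|A|\le4sM$, the rest of the energy is at least

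$$
\int_{\mathbb R}dz\Big[\frac{\lambda^2-\lambda_0^2}{2N}\dot\eta^2+U\Big]-\frac{\pi^2|A|}{2N}\ \ge\ k\tau\sqrt{1-\frac{\lambda_0^2}{\lambda^2}}-2\pi^2\delta M .
$$

By (15), $2\pi^2\delta M\le P_A/2$. Also $\tau\lambda_0^2/\lambda^2\le\pi^2$. Adding the two estimates,

$$
E\ge k\big[\tau+\pi\ln\min(\lambda,N)-C\big]. \tag{18}
$$

If $s<r_0$, the logarithm is bounded above, and (18) follows from (8).

**Second application: without the zero mode.** Take $A=\mathbb R$, write $P=P_{\mathbb R}$, and set $f=(1-\Pi)W$ and $\tilde R=(1-\Pi)R$. Then
$$f_r/2\pi=\rho_r+\varepsilon_r-(\Pi\rho)_r.$$
The functions $f_r$ and $(\Pi\rho)_r$ are orthogonal, because the first contains only modes with $p\notin2\pi\mathbb Z$ and the second only modes with $p\in2\pi\mathbb Z$. Thus

$$
\int d^2x\,(f_r/2\pi)^2=\int d^2x\,(\rho_r+\varepsilon_r)^2-\int d^2x\,(\Pi\rho)_r^2 .
$$

Each vortex contributes to $(\Pi\rho)_r$ a function bounded by $3r/N$ and supported on a band of area $2rN$. The last integral is therefore at most $18r^3M^2/N$.

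On the range of $1-\Pi$ we have $K=\Delta$. By (6) and (14), the right side of (16) is then at most $4\pi^2(E-P)$. With (17) this gives

$$
E\ge\pi k\Big(\ln\frac s{r_0}-2\Big)+\frac P2-\frac{18sM^2}N .
$$

Choose $s=N/(800M)$ and use (15) to obtain
$$E\ge\pi k\Big(\ln\frac s{r_0}-2\Big)+\frac M{50}.$$
If $s<r_0$, this holds anyway because $E\ge P$. Minimizing the right side over $M>0$ gives

$$
E\ge k\Big[\pi\ln\frac Nk-C\Big]. \tag{19}
$$

For $\lambda\ge N$, (18) is the lower bound in (1). For $\lambda\le N$ we have $\tau\le\pi^2$, and (18) and (19) together give it. This proves Theorem 2. ∎

### D. Bound states

**Corollary.** For $\frac12\le\lambda\le N$ there is a minimal wall with $k\ge N/(C\lambda)$ and $T_k/k=\pi\ln\lambda+O(1)$.

*Proof.* Apply Lemma 1 to the charge $\lceil N/\lambda\rceil$. At least one piece has $T_{k_j}/|k_j|\le\pi\ln\lambda+C$. By (1), this piece has $|k_j|\ge N/(C\lambda)$, and its tension per unit charge is at least $\pi\ln\lambda-C$. ∎

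At fixed $c$ we have $\lambda\propto\sqrt N$. An isolated elementary wall then costs $\pi\ln N+O(1)$. In a bound state of order $\sqrt N$ or more walls, each costs only $\frac\pi2\ln N+O(1)$. This binding comes from the $N$-dependence of the cores and cannot be inferred from $N=2$.

## IV. Chiral magnetic effect and long range order

In a constant field $B$ along $z$, the anomaly induces the charge density [2]

$$
J_0=\frac{Ne^2B}{4\pi^2}\,\partial_z\eta . \tag{20}
$$

The topological density is the $\theta$ derivative of the four-dimensional Lagrangian. Dropping the Euclidean factor $i$, as in Ref. [2], it is $q=-(\zeta/NL)\sum_a\sin\phi_a$.

In physical units, the $\eta$ equation reads $q=-f_\eta^2\nabla^2\eta$, with $f_\eta^2=cg^2/8\pi^2L^2$. Walls approach their vacua exponentially. Hence every wall of charge $k$, for every $N$, satisfies

$$
\partial_zJ_0=-\frac{Ne^2B}{4\pi^2f_\eta^2}\,q,\qquad\int q\,dz=0,\qquad\int zq\,dz=2\pi kf_\eta^2,\qquad\int J_0\,q\,dz=0 . \tag{21}
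$$

These identities are simply the anomaly equation, but they make the picture of Ref. [2] precise. The topological charge forms a dipole layer of quantized strength, and the electric charge is its antiderivative. A lattice test should therefore correlate $q$ with $\partial_zJ_0$; see Ref. [19] for related measurements.

For $N=2$ and $\chi=\sigma_1-\sigma_2$ we have $q=-(\zeta/L)\cos\chi\,\sin(\eta/2)$. The combination $\sin\chi\cos(\eta/2)$ used in Ref. [2] is the difference of the two monopole terms, and it measures magnetic charge.

We now add a quark chemical potential $\mu$ through the term $-\mu J_0/e$, as in Refs. [8,9]. Take a slab $0\le z\le Z$ with free ends and periodic transverse directions. The free energy per unit area of a planar configuration is

$$
\Omega=E-hw,\qquad w=\frac{\eta(Z)-\eta(0)}{2\pi},\qquad h=\frac{N\mu eB}{2\pi\mathcal T_0}\ge0 . \tag{22}
$$

Call a configuration *pure* if $\boldsymbol\sigma=0$.

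**Theorem 3.** Let $h_c=\inf_{k\ge1}T_k/k$.

1. Every ground state is constant on the planes $z=\text{const}$. As $Z\to\infty$, its energy $E$ and winding $w$ stay bounded if $h<h_c$. If $h>h_c$, $w$ grows linearly with $Z$.

2. The threshold is
$$
h_c=8\lambda\quad(\lambda\le\tfrac12),\qquad h_c=\tau+\pi\ln\min(\lambda,N)+O(1)\quad(\lambda\ge\tfrac12). \tag{23}
$$

3. If the $\eta'$ is at least as heavy as the heaviest dual photon, a pure configuration is a ground state for every $h$. Otherwise, for every $h>h_c$, the bulk free energy density lies strictly below that of the best pure configuration.

*Proof.* The three-dimensional free energy is the integral of $\Omega$ over lines parallel to $B$, plus nonnegative transverse gradient terms. A minimizer must make those terms vanish.

Each end of a path can be joined to a nearest vacuum with a bounded change of $E$ and $w$. Hence $E\ge h_c|w|-D$, with $D$ independent of $Z$. A ground state has $\Omega\le0$, so for $h<h_c$ both $w$ and $E$ are bounded.

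For $h>h_c$, choose a path of finite length between two vacua with $E<hk$, and repeat it. This makes $\Omega$ negative and proportional to $Z$. Since $E\ge0$ and $E\ge\lambda^2(2\pi w)^2/2NZ$, a ground state then has $w$ of order $Z$. This proves part 1.

Let $\Delta_*=\max_p\Delta_p\le4$ be the squared mass of the heaviest dual photon. If $\lambda^{-2}\ge\Delta_*$, then $K^{-1}\ge\lambda^2$, and

$$
\Omega\ge\sum_a\int dz\Big[\frac{\lambda^2}2\dot\phi_a^2+1-\cos\phi_a-\frac h{2\pi}\dot\phi_a\Big].
$$

Equality holds when all $\phi_a$ equal the same function $\varphi$, so a pure configuration is optimal. In this regime (7) gives $T_k\ge8\lambda k$, and the pure kink gives $T_N=8\lambda N$. Thus $h_c=8\lambda$. The second half of (23) follows from Theorem 2.

Now let $\lambda^{-2}<\Delta_*$. In the bulk, the best pure configuration is the vacuum for $h\le8\lambda$. For $h>8\lambda$ it is a rotating solution of $\lambda^2\ddot\varphi=\sin\varphi$ with periodic $\dot\varphi$ [9].

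For $h>h_c$, the vacuum is beaten by the path constructed above. To beat the rotating solution, perturb it by $\delta\phi_a=\dot\varphi\,v_a$, where $\Delta v=\Delta_*v$ and $|v|=1$. This leaves $w$ unchanged. The second variation over one period is

$$
\int dz\Big[\frac{\ddot\varphi^2}{\Delta_*}+\dot\varphi^2\cos\varphi\Big]=\Big(\frac1{\Delta_*}-\lambda^2\Big)\int\ddot\varphi^2dz<0 .
$$

This proves part 3. ∎

Above $h_c$, the induced angle $\theta_{\rm ind}=-\eta$ is coherent across the whole sample, and (20) gives a nonzero bulk charge density. This is long range order of the kind sought in Ref. [2], now as a property of the ground state. It is absent from the ground state at $\mu=0$. Part 3 gives the exact condition under which the gluonic fields take part in it.

At fixed $c$ and large $N$, (23) becomes

$$
(\mu eB)_c=\frac gN\sqrt{\frac\zeta{L^3}}\,\Big[\frac\pi2\ln N+O(1)\Big]. \tag{24}
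$$

The usual criterion, which balances the anomaly term against the tension of one wall, gives twice this value. The threshold is exponentially small at weak coupling, so it can be reached with $\mu$ and $\sqrt{eB}$ far below the cutoff $1/NL$.

## V. Conclusion and future directions

We have extended the $SU(2)$ wall of Ref. [2] to every $N$, and determined the least tension for every jump of $\eta'$ up to a bounded error per unit charge. At large $N$ the cheapest walls per unit charge are bound states of many elementary walls. They set the field (24) above which the ground state has long range order.

These are theorems about the classical action (2). We have not derived that action from the microscopic theory with quarks, whose infrared description differs [7]. We have also omitted the mixing of dual photons induced by $W$ bosons, which matters at exponentially large $N$ [14]. Nothing here establishes the same behaviour at strong coupling.

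Within the model, two questions remain. One is the $O(1)$ term in (1), which our proof does not evaluate; at small $N$ the explicit bounds (7), (8), (10) and (11) are more informative. The other is the arrangement of the wall cores above threshold when the $\eta'$ is light.
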